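\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{booktabs}
\usepackage[a4paper, total={6.5in, 9.6in}]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}

\newcommand{\Input}{\item[\textbf{Input:}]}
\newcommand{\Output}{\item[\textbf{Output:}]}

\title{A Simple Algorithm for Recognizing $(k,\ell)$-Sparse Graphs\\in Almost Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

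\vspace{-12mm}
\begin{abstract}
Let $k$ and $\ell$ be fixed integers with $0\leq\ell<3k$.
De\'ak and Madarasi showed that if $\ell<2k$, or if $\ell=2k$ and $k\leq3$, then $(k,\ell)$-sparse graphs can be recognized in $O(n^{1+o(1)})$ time, and in $O(n\sqrt n)$ time by purely combinatorial means.
For the remaining parameters, their bounds are $O(n^2)$ or $O(n^2\log n)$.

We give a short proof of these bounds with one deterministic algorithm for all parameters.
It computes one bipartite matching and then spends $O(n\log n)$ time on graph searches and augmenting paths.
The matching is the only black box; no forest decomposition or connectivity algorithm is needed.
The same proof extends the $O(n^{1+o(1)})$ and $O(n\sqrt n)$ bounds to simple graphs in the whole range $2k\leq\ell<3k$.
Every negative answer comes with a violating vertex set.
\end{abstract}

\section{Introduction}

Fix integers $k$ and $\ell$ with $0\leq\ell<3k$.
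For a graph $G=(V,E)$ and a set $X\subseteq V$, write $i_G(X)$ for the number of edges with both ends in $X$.
In the \emph{classical range} $\ell<2k$, we call $X$ \emph{violating} if $i_G(X)>\max\{k|X|-\ell,0\}$; here $G$ may have loops and parallel edges.
In the \emph{extended range} $2k\leq\ell<3k$, the graph is assumed to be simple, as is customary, and a violating set must also have at least three vertices.
A graph without violating sets is \emph{$(k,\ell)$-sparse}.

\smallskip
These counting conditions go back to Lorea~\cite{lorea}.
The $(k,k)$-sparse graphs are the unions of $k$ forests~\cite{nashwilliams}, and the $(2,3)$-sparse graphs with $2|V|-3$ edges are the generically minimally rigid graphs in the plane~\cite{laman}.
The corresponding necessary condition in three dimensions is $(3,6)$-sparsity.

\smallskip
Our subject is the \emph{recognition problem}: find a violating set of $G$, or report that there is none.
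We write $n=|V|\geq1$, and our asymptotic notation hides factors polynomial in $k$.
Two trivial cases are excluded from now on.
If $|E|>kn$, then $V$ is violating, and if $\ell>k$, then any vertex with a loop forms a violating set.

\subsection{Historical algorithms}

The pebble game~\cite{jacobs,lee} solves the problem in $O(n^2)$ time in the classical range.
Gabow and Westermann~\cite{gabowwestermann} obtained $O(n\sqrt{n\log n})$ for $\ell\leq k+1$, and Arkhipov and Kolmogorov~\cite{arkhipov} obtained $O(n^{1+o(1)})$ for $\ell=k$.
A fuller account can be found in~\cite{deak}.

\paragraph{The algorithms of De\'ak and Madarasi.}
The closest earlier work is~\cite{deak}, which gave the first subquadratic bound for the whole classical range.
It uses four algorithms.
For $\ell\leq k$, a bounded-indegree orientation reduces recognition to rooted arc-connectivity, which can be tested by Gabow's algorithm~\cite{gabow}.
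For $k<\ell<2k$, the graph is decomposed into $k$ forests by~\cite{arkhipov}, and rooted arc-connectivity is tested at each node of the centroid decompositions of $\ell-k$ of them.
For $\ell=2k$ and $k\leq3$, this scheme is combined with dominator trees~\cite{alstrup}, directed $3$-edge-connected components~\cite{georgiadis}, and a further sparsity test inside neighborhoods.
In the remaining cases, one connectivity test is performed for each edge.

\paragraph{Local cut algorithms.}
Chechik et al.~\cite{chechik} used augmenting paths to find a small directed cut around a given vertex without reading the whole graph.
Their procedure is deterministic but exponential in the size of the cut, and Forster et al.~\cite{forster} gave a randomized one with polynomial dependence.
The vertex-connectivity algorithms of~\cite{nanongkai,forster} run a local search from about $n/\Delta$ random seeds for each scale $\Delta$.

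\subsection{Our contribution}

We show that, for all $0\leq\ell<3k$, the recognition problem can be solved deterministically by one bipartite matching computation of size $O(n)$ and $O(n\log n)$ further work (Theorem~\ref{thm:main}).
Apart from the matching algorithm, the proof is self-contained.

After orienting $G$, we look for a vertex set entered by fewer than $\ell$ arcs.
The argument has two steps.
\begin{enumerate}
\item Suppose that $V$ is partitioned into directed trees with at most $\Delta$ vertices each. If a violating set contains only a few of their roots, then the Ford--Fulkerson method, started inside that set, finds a violating set in $O(\Delta)$ time.
\item For $\Delta=n,n/2,n/4,\dots$, take a search forest and delete fewer than $n/\Delta$ vertices to break it into such trees. Every minimal violating set is strongly connected apart from at most two vertices. Consequently, shortly before its strongly connected part loses its first vertex, the set contains only a few roots. That vertex tells us where to start.
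\end{enumerate}

Several ingredients are borrowed.
The cut formulation and the idea of choosing the vertices to test by separating trees come from~\cite{deak}.
The scheme of $n/\Delta$ local searches at scale $\Delta$ comes from~\cite{nanongkai,forster}, and low-capacity arcs joining a terminal to many vertices are a familiar device in local flow algorithms, see~\cite{nanongkai}.
What we add is a single sequence of search forests that both selects the starting vertices and keeps the flow computations local.

\paragraph{Summary of running times.}
Table~\ref{tab:times} compares the resulting bounds.
The paper~\cite{deak} also contains a separate result on constructing forest decompositions, which we neither use nor reprove.

\begin{table}[ht]
\centering
\caption{Bounds for the recognition problem. A star indicates that there is also a purely combinatorial $O(n\sqrt n)$ implementation.}
\label{tab:times}
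\smallskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\toprule
Range & Bounds in~\cite{deak} & Algorithm~\ref{alg:main}\\
\midrule
$0\leq\ell<2k$ & $O(n^{1+o(1)})^*$ & $O(n^{1+o(1)})^*$\\
$\ell=2k$, $k\leq3$ & $O(n^{1+o(1)})^*$ & $O(n^{1+o(1)})^*$\\
$\ell=2k$, $k>3$ & $O(n^2)$ & $O(n^{1+o(1)})^*$\\
$2k<\ell<3k$, $\ell\leq2k+2$ & $O(n^2)$ & $O(n^{1+o(1)})^*$\\
$2k+2<\ell<3k$ & $O(n^2\log n)$ & $O(n^{1+o(1)})^*$\\
\bottomrule
\end{tabular}
\end{table}

\section{Structural and algorithmic preliminaries}

To treat all ranges together, we define the constants
\[
t=\begin{cases}
1&\text{if } 0\leq\ell\leq k,\\
2&\text{if } k<\ell<2k,\\
3&\text{if } 2k\leq\ell<3k,
\end{cases}
\qquad\text{and}\qquad q=\ell+t.
\]
The graph $G$ is loopless if $t=2$ and simple if $t=3$, so every cycle of $G$ has at least $t$ vertices.
Since $kt\geq\ell$, a set $X$ is violating if and only if $|X|\geq t$ and $i_G(X)>k|X|-\ell$.

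\subsection{The running-time primitive}
\label{sec:primitive}

Let $T_M(n)$ be the time needed to find a maximum matching in a bipartite graph with $O(n)$ vertices and edges.
The combinatorial algorithm of Hopcroft and Karp~\cite{hopcroft} gives $T_M(n)=O(n\sqrt n)$.
The algorithm of van den Brand et al.~\cite{brand} deterministically finds a maximum flow in a network with $m$ arcs and polynomially bounded integer capacities in $m^{1+o(1)}$ time, and hence gives $T_M(n)=O(n^{1+o(1)})$.

We need a matching only for the following standard form of Hakimi's orientation theorem~\cite{hakimi}, which is the case $\ell=0$ of the recognition problem.

\begin{lemma}
\label{lemma:orientation}
In $O(T_M(n)+n)$ time, we can find either a violating set or an orientation of $G$ in which every vertex is the head of at most $k$ arcs, loops included.
\end{lemma}

\begin{proof}
Take $k$ copies of each vertex, join each $e\in E$ to all copies of its ends, and find a maximum matching in this bipartite graph.
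If it covers $E$, orient each edge toward the vertex to whose copy it is matched.
Otherwise, one alternating search gives a set $E'\subseteq E$ that fails Hall's condition.
The set $X$ of ends of the edges in $E'$ then satisfies $i_G(X)\geq|E'|>k|X|$.
In particular, $G[X]$ contains a cycle, so $|X|\geq t$ and $X$ is violating.
\end{proof}

\subsection{Structural preliminaries}
\label{sec:structure}

Suppose that the orientation exists.
As in~\cite{deak}, add a new vertex $s$, and add arcs from $s$ until every vertex of $V$ is the head of exactly $k$ arcs.
We denote this digraph by $D$; it is never reoriented.
For $X\subseteq V$, let $\varrho(X)$ be the number of arcs of $D$ that enter $X$ from outside.
Counting the arcs with head in $X$ gives $k|X|=i_G(X)+\varrho(X)$, which is also the basic invariant of the pebble game~\cite{lee}.
Therefore,
\begin{equation}
\label{eq:cut}
X\subseteq V\text{ is violating}\quad\Longleftrightarrow\quad |X|\geq t\ \text{ and }\ \varrho(X)<\ell.
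\end{equation}
We will enforce the condition $|X|\geq t$ by starting each search from $t$ vertices.

\begin{definition}
A \emph{seed at $v$} is the vertex set of a directed path in $D[V]$ that has $t$ vertices and ends at $v$.
\end{definition}

There are at most $k^{t-1}$ seeds at any vertex, and we can list them in constant time by following incoming arcs.
The smallest violating sets can be found by inspection.

\begin{observation}
\label{obs:small}
In $O(n)$ time, we can find a violating set with exactly $t$ vertices, if there is one.
\end{observation}

\begin{proof}
If $\ell=3k-1$, then $t=3$, and three vertices form a violating set exactly when they induce at least two edges.
It thus suffices to look for a vertex with two neighbors.
Otherwise, the vertices of a violating set of size $t$ are pairwise adjacent: this is clear for $t\leq2$, and for $t=3$ the set induces more than $3k-\ell\geq2$ edges.
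Every oriented triangle contains a directed path on three vertices, so such a set is a seed.
We evaluate $\varrho$ on each of the $O(n)$ seeds in constant time.
\end{proof}

\begin{definition}
An \emph{arborescence} is a tree directed away from its root.
A \emph{branching} is a spanning subgraph of $D[V]$ whose components are arborescences, possibly single vertices.
We write $R(F)$ for the set of roots of a branching $F$.
\end{definition}

\section{The recognition algorithm}

\subsection{A local test}

Given a branching $F$, we turn $D$ into a network $N_F$ by giving each of its arcs capacity $q$ and adding a new arc $sr$ of capacity $1$ for each $r\in R(F)$.
The total capacity entering a set $X\subseteq V$ is then
\begin{equation}
\label{eq:capacity}
q\,\varrho(X)+|X\cap R(F)|.
\end{equation}
We try to send $q\ell$ units of flow from $s$ to a seed $U$, searching for augmenting paths backward from $U$.
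The search can stop as soon as it reaches a component of $F$ that has not been used, since the path can be completed through the root of that component.

\begin{algorithm}[H]
\caption{Local Test}\label{alg:local}
\begin{algorithmic}[1]
\Input A branching $F$ and a seed $U$.
\Output A violating set or $\varnothing$.
\vspace{0.2em}\hrule\vspace{0.2em}
\Procedure{LocalTest}{$F,U$}
  \State $x\gets$ the zero flow in $N_F$
  \State $W\gets$ the set of vertices in the components of $F$ that meet $U$
  \For{$p\gets1,\dots,q\ell$}
    \State search backward from $U$ in the residual digraph of $x$, stopping at the first vertex $w\notin W$
    \If{the search ends without reaching such a vertex}
      \State \Return the set $Z$ of visited vertices \Comment{$U\subseteq Z\subseteq W$}
    \EndIf
    \State $P\gets$ the path from $w$ to $U$ found by the search
    \If{$w\neq s$}
      \State let $C$ be the component of $F$ containing $w$, and let $r$ be its root
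      \State prepend to $P$ the unit-capacity arc $sr$ and the path from $r$ to $w$ in $C$ \label{line:prepend}
      \State $W\gets W\cup V(C)$
    \EndIf
    \State augment $x$ by one unit along $P$
  \EndFor
  \State \Return $\varnothing$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\paragraph{Implementation details.}
We store $D$ by lists of incoming arcs, and $F$ by parent arcs and the vertex lists of its components.
This gives access to $N_F$ without building it.
Flow values and vertex marks are kept in arrays that are allocated once, and each call resets the entries it has changed.

\begin{proposition}
\label{prop:local}
Every nonempty set returned by Algorithm~\ref{alg:local} is violating.
The algorithm returns such a set whenever there is a violating set $X\supseteq U$ with $|X\cap R(F)|<q$.
If each component of $F$ has at most $\Delta$ vertices, then it runs in $O(\Delta)$ time.
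\end{proposition}

\begin{proof}
We maintain the invariant that $W$ is a union of components of $F$ and that $x$ is a feasible integral flow from $s$ to $U$ using only arcs with both ends in $W\cup\{s\}$.
Indeed, the component $C$ is disjoint from $W$, so the arcs added at line~\ref{line:prepend} carry no flow.
Hence $P$ is an augmenting path, and it lies in $W\cup\{s\}$ once $W$ has been updated.

Suppose that a set $Z$ is returned.
No residual arc enters $Z$, so the capacity entering $Z$ equals the value of $x$, which is less than $q\ell$.
By~\eqref{eq:capacity}, we have $\varrho(Z)<\ell$.
Since $|Z|\geq|U|=t$, the set $Z$ is violating by~\eqref{eq:cut}.

If $X$ is as in the statement, then the capacity entering $X$ is less than $q(\ell-1)+q=q\ell$.
The algorithm therefore cannot perform $q\ell$ augmentations, and it returns a set $Z$.

Each iteration adds at most one component to $W$, so $|W|\leq(t+q\ell)\Delta=O(\Delta)$.
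A residual arc with head in $W$ is either an arc of $N_F$ with head in $W$ or the reverse of an arc carrying flow.
By the invariant, the latter arc also has its head in $W$.
Thus we can list all the residual arcs needed by the search by scanning the at most $(k+1)|W|$ arcs of $N_F$ with head in $W$.
Each of the at most $q\ell$ iterations therefore takes $O(\Delta)$ time.
\end{proof}

\subsection{Choosing the branchings and the seeds}
\label{sec:branchings}

A \emph{search forest} of a digraph is obtained by repeatedly choosing an unvisited vertex and growing from it a maximal arborescence on the unvisited vertices, for instance by depth-first or breadth-first search.
A strongly connected subgraph contains at most one root of a search forest, because the first arborescence that meets it contains all of its vertices.

Let $h=\lfloor\log_2n\rfloor+1$.
For $i=0,\dots,h$, we construct a set $S_i\subseteq V$ and a branching $F_i$ as follows; the second step is the usual greedy way of cutting a tree.
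\begin{enumerate}
\item Compute a search forest $T_i$ of $D[V\setminus(S_0\cup\dots\cup S_{i-1})]$.
\item Starting with $S_i=\varnothing$, go through a copy of $T_i$, visiting children before their parents. Whenever the remaining subtree of the current vertex $v$ has more than $n/2^i$ vertices, put $v$ into $S_i$ and remove that subtree from the copy.
\item Let $F_i$ be the branching on $V$ formed by the arcs of $T_i-S_i$.
\end{enumerate}
Each round takes $O(n)$ time, since the size of a remaining subtree is obtained from those of the children.
We set $S_i=\varnothing$ for $i>h$.

\begin{observation}
\label{obs:rounds}
The sets $S_i$ are pairwise disjoint, cover $V$, and satisfy $|S_i|<2^i$; in particular, $S_0=\varnothing$.
For $i<h$, every component of $F_i$ has at most $n/2^i$ vertices.
\end{observation}

\begin{proof}
The sets are disjoint by construction, and $S_h$ takes all remaining vertices because $n/2^h<1$.
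The subtrees removed in round $i$ are disjoint and have more than $n/2^i$ vertices each, so $|S_i|<2^i$.
A component of $T_i-S_i$ is the subtree that remained at its root when the root was visited.
This root was not put into $S_i$, so the component has at most $n/2^i$ vertices.
The other components of $F_i$ are single vertices, and $1\leq n/2^i$ for $i<h$.
\end{proof}

The next lemma shows that it is enough to use $F_i$ with the seeds at the vertices deleted in the following $t$ rounds.

\begin{lemma}
\label{lemma:main}
Let $X$ be an inclusion-wise minimal violating set with $|X|>t$.
Then there is an index $0\leq i<h$ such that $|X\cap R(F_i)|<q$ and $X$ contains a seed at a vertex of $S_{i+1}\cup\dots\cup S_{i+t}$.
\end{lemma}

\begin{proof}
Let $Y$ be a strongly connected component of $D[X]$ that no arc of $D[X]$ leaves, and let $B=X\setminus Y$.
Every arc entering $B$ also enters $X$, so $\varrho(B)\leq\varrho(X)<\ell$.
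By minimality, $B$ is not violating, and hence~\eqref{eq:cut} gives $|B|\leq t-1$.
It follows that $|Y|\geq2$, so every $v\in Y$ lies on a directed cycle in $D[Y]$.
This cycle has at least $t$ vertices.
Thus $X$ contains a seed at every vertex of $Y$.

Let $j$ be the first index with $S_j\cap Y\neq\varnothing$, and let $i$ be the last index smaller than $j$ with $S_i\cap X=\varnothing$.
Both exist, and $i<j\leq h$, because the sets $S_0,\dots,S_h$ cover $V$ and $S_0=\varnothing$.
Each of the disjoint sets $S_{i+1},\dots,S_{j-1}$ meets $X$ but not $Y$, and therefore contains a vertex of $B$.
Hence $j-i-1\leq t-1$, that is, $j\leq i+t$.
Any vertex of $S_j\cap Y$ now provides the required seed.

It remains to count the roots of $F_i$ in $X$.
At most $t-1$ of them lie in $B$.
Since $i<j$, the set $Y$ is contained in $V(T_i)\setminus S_i$.
A root of $F_i$ in $Y$ is therefore either a root of $T_i$ or a vertex whose parent in $T_i$ belongs to $S_i$.
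There is at most one vertex of the first kind, because $D[Y]$ is strongly connected.
Each vertex of the second kind is the head of an arc entering $X$, because $S_i\cap X=\varnothing$.
Altogether,
\[
|X\cap R(F_i)|\leq(t-1)+1+\varrho(X)<t+\ell=q.\qedhere
\]
\end{proof}

\begin{example}
The following instance shows why we look more than one round ahead.
Let $(k,\ell)=(2,3)$, so that $t=2$, and let $G$ be a large wheel with hub $c$.
Its only violating set is $V$.
Orient the rim cyclically and the spokes away from $c$; then $Y$ is the rim and $B=\{c\}$.
If $T_0$ and $T_1$ are both the star of spokes, then $S_1=\{c\}$.
There is no seed at $c$, and every vertex is a root of $F_1$.
With $c$ deleted, however, $T_2$ must follow the rim, so $S_2$ meets $Y$.
The local test succeeds with any seed at a vertex of $S_2$ and the branching $F_0$, which has a single root.
\end{example}

\subsection{The range $0\leq\ell<3k$}

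We now put the two steps together.

\begin{algorithm}[H]
\caption{Recognition for $0\leq\ell<3k$}\label{alg:main}
\begin{algorithmic}[1]
\Input A graph $G=(V,E)$ with $|E|\leq kn$, loopless if $\ell>k$ and simple if $\ell\geq2k$.
\Output A violating set, or $\varnothing$ if $G$ is $(k,\ell)$-sparse.
\vspace{0.2em}\hrule\vspace{0.2em}
\Procedure{FindViolation$_{k,\ell}$}{$G$}
  \State construct $D$ using Lemma~\ref{lemma:orientation}; if a violating set is found instead, \Return it \label{line:orient}
  \State if Observation~\ref{obs:small} finds a violating set of size $t$, \Return it \label{line:small}
  \State construct $S_0,\dots,S_h$ and $F_0,\dots,F_h$ as in Section~\ref{sec:branchings} \label{line:rounds}
  \For{$i\gets0,\dots,h-1$}
    \For{each seed $U$ at a vertex of $S_{i+1}\cup\dots\cup S_{i+t}$}
      \State if \Call{LocalTest}{$F_i,U$} finds a violating set, \Return it
    \EndFor
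  \EndFor
  \State \Return $\varnothing$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:main}
For all $0\leq\ell<3k$, Algorithm~\ref{alg:main} returns a violating set if $G$ has one, and returns $\varnothing$ otherwise.
It is deterministic and runs in $O(T_M(n)+n\log n)$ time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:orientation}, Observation~\ref{obs:small} and Proposition~\ref{prop:local}, every nonempty output is violating.
Conversely, suppose that $G$ is not $(k,\ell)$-sparse and that the algorithm passes lines~\ref{line:orient} and~\ref{line:small}.
Then a minimal violating set $X$ has more than $t$ vertices.
By Lemma~\ref{lemma:main}, one of the pairs $(F_i,U)$ in the loops satisfies $U\subseteq X$ and $|X\cap R(F_i)|<q$.
By Proposition~\ref{prop:local}, the algorithm returns a violating set at this pair, if not earlier.

Lines~\ref{line:orient}--\ref{line:rounds} take $O(T_M(n)+n\log n)$ time.
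Fix $i<h$.
By Observation~\ref{obs:rounds}, the inner loop handles at most $k^{t-1}(2^{i+1}+\dots+2^{i+t})=O(2^i)$ seeds, and by Proposition~\ref{prop:local}, each of them costs $O(n/2^i)$ time.
Each of the $h=O(\log n)$ values of $i$ thus contributes $O(n)$ time.
\end{proof}

\begin{corollary}
For all fixed $0\leq\ell<3k$, with simple input graphs when $\ell\geq2k$, the recognition problem can be solved deterministically in $O(n^{1+o(1)})$ time, and by a purely combinatorial algorithm in $O(n\sqrt n)$ time.
In both cases, a violating set is returned if one exists.
\end{corollary}

\begin{proof}
Substitute the two bounds on $T_M(n)$ from Section~\ref{sec:primitive} into Theorem~\ref{thm:main}.
\end{proof}

\begin{note}
The hidden factors are indeed polynomial in $k$.
Since $q\ell=O(k^2)$, a local test performs $O(k^2)$ searches on $O(k^3\Delta)$ arcs each.
There are at most $k^2$ seeds at each vertex, so the work after the orientation is $O(k^7n\log n)$ with an absolute implied constant.
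\end{note}

\end{document}
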